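# Limits of fractality: a quarter-power law for Zeno boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle kept in a box by position measurements at intervals $\Delta t$ develops Berry's fractal wave function only above some smallest scale. Schulman argued that this scale is at least $\hbar\Delta t/mL$, with $L$ the size of the box. I show that fractality ends much sooner, at $\ell=(\hbar t/2mL)^{1/2}(\hbar\Delta t/2m)^{1/4}$, where $t$ is the elapsed time. Matching upper and lower bounds on the mean square increments are proved for every smooth bounded box in any dimension. The same length fixes the limit of fractality in time, the escape probability and the exact order of convergence to the hard box. The key step is an inequality that bounds the roughness of the surviving wave by the probability that has leaked out.

## I. Introduction

A wall made of measurements loses a little at every bounce, and the losses add up. With perfect walls, Berry [1] found that an initially constant wave function in a $d$-dimensional box becomes a fractal, of dimension $d+1/2$ in space and $7/4$ in time. (See [2] for rigorous results in one dimension.) Facchi, Pascazio, Scardicchio and Schulman [3] showed how such walls arise from frequent position measurements.

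Schulman [4] asked how much of the fractal survives when the interval $\Delta t$ between measurements is finite. Working in one dimension, he discarded the classical paths that reach the wall more often than it is measured. He concluded, heuristically, that there is no fractal structure below $\hbar\Delta t/mL$.

Here I show that the actual limit is
$$
\ell=\Big(\frac{\hbar t}{2mL}\Big)^{1/2}\Big(\frac{\hbar\,\Delta t}{2m}\Big)^{1/4}. \tag{1}
$$
Above $\ell$, the mean square increment over a distance $\Delta x$ is of order $\Delta x$, as in the hard box. Below $\ell$ it is of order $(\Delta x)^2/\ell$, as for a smooth function. The power of $\Delta t$ is thus $1/4$ instead of $1$, and the limit grows with time. The result is proved from both sides, for any smooth box in any dimension. After $N$ measurements in a fixed time, the escape probability is of exact order $N^{-1/4}$ and the distance from Berry's wave function is of exact order $N^{-1/8}$.

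Several lines of work bear on this. Exner and Ichinose [5] studied the limit $\Delta t\to0$ abstractly, without a rate. Rates such as those in [6] need boundedness assumptions that sharp position measurements violate. Echanobe, del Campo and Muga [7] and Halliwell and Yearsley [8] argued that a string of projections acts approximately like an absorbing potential of strength $\hbar/\Delta t$; this is applied to a box in [9]. The same operator describes repeated diffraction [10] and the Fox–Li resonator, for which Vainshtein derived the losses of the low modes by a formal asymptotic argument [11, 12]. These approximations suggest (1), but the proof uses none of them. I know of no earlier determination of the sharp limit.

I first define the Zeno box and give a quick argument for (1). Then I put the fractality of the hard box in a convenient form. Next comes the inequality that controls the leak, and from it the limit of fractality. I close with a comparison to the relativistic limit.

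## II. The Zeno box

Measure lengths in units of $L$ and times in units of $2mL^2/\hbar$, and let $\tau$ be the measurement interval in these *box units*. The box $B\subset\mathbb R^d$ is a bounded domain with smooth boundary. Functions on $B$ are extended by zero.

Let $P$ be multiplication by the characteristic function of $B$, let $U(s)=e^{is\Delta}$ be free evolution, and let $H$ be $-\Delta$ on $B$ with Dirichlet conditions. The unnormalized state after $n$ successful measurements is
$$
\psi_n=T^n\psi_0,\qquad T=PU(\tau)P, \tag{2}
$$
where $\psi_0$ is the normalized constant on $B$. With $t=N\tau$, Eq. (1) reads $\ell=t^{1/2}\tau^{1/4}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants depending only on $B$.

Here is a heuristic reason for (1). An absorbing step of height $1/\tau$ removes a fraction of order $p\sqrt\tau$ from a slow wave of momentum $p$. A path with $n$ bounces in time $t$ has $p\sim n/t$, so its accumulated loss is of order $n^2\sqrt\tau/t$. The sum over paths should therefore end at $n\sim t^{1/2}\tau^{-1/4}$, long before the value $t/\tau$ used in [4]. The shortest surviving wavelength is then $t/n\sim\ell$.

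This picture ignores the fast waves created by each sharp projection, their interference on later encounters with the wall, and grazing incidence. The proof has to control all three.

## III. Fractals in a hard box

As in [4], I measure roughness by mean square increments. Put
$$
S_f(h)=\int\min(h^2|p|^2,1)\,|\hat f(p)|^2\,dp. \tag{3}
$$
By Plancherel's theorem this is comparable to the average of $\|f(\cdot+y)-f\|^2$ over $|y|\le h$. By the criterion of [4], $S\asymp h$ corresponds to dimension $d+1/2$, and $S\propto h^2$ to a smooth graph. Note that $S_f(h)$ increases with $h$, that $S_f(h)/h^2$ decreases, and that $S_f(h)^{1/2}$ is a norm in $f$ bounded by $\|f\|$.

For $f\in L^2(B)$ and $0<h\le1$,
$$
S_f(h)\asymp\|\min(hH^{1/2},1)f\|^2. \tag{4}
$$
To see this, note that the two sides are comparable to the infimum of $\|f-w\|^2+h^2\|\nabla w\|^2$ over $w\in H^1(\mathbb R^d)$ and over $w\in H^1_0(B)$, respectively. The first infimum is the smaller.

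For the converse, let $r(x)$ be the signed distance to the wall, positive inside, and multiply $w\in H^1(\mathbb R^d)$ by $\min(r_+/h,1)$. For small $h$, integration along normals bounds the additional cost by a multiple of
$$
\int_{0<r<h}|w|^2\lesssim\int_{-h<r<0}|w-f|^2+h^2\|\nabla w\|^2 .
$$
The remaining $h\le1$ only change the constants.

The volume of the symmetric difference of $B$ and $B+y$ is $\asymp|y|$ for $|y|\le1$, so $S_{\psi_0}(h)\asymp h$. The right side of (4) is conserved in the hard box. Hence, at all times,
$$
S_{e^{-itH}\psi_0}(h)\asymp h,\qquad 0<h\le1. \tag{5}
$$
If $E_\lambda$ is the spectral projection on $H^{1/2}\le\lambda$, then (4) also gives
$$
\|(1-E_\lambda)\psi_0\|^2\lesssim1/\lambda,\qquad \|\nabla E_\lambda\psi_0\|^2\lesssim\lambda. \tag{6}
$$

By (6), frequencies outside $[\delta/h,1/\delta h]$ contribute $O(\delta h)$ to the right side of (4). For a small fixed $\delta$, that band therefore carries probability $\gtrsim h$. Taking $h=\sqrt s/\delta$ gives the lower bound in
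$$
\|(e^{-isH}-1)\psi_0\|^2\asymp s^{1/2},\qquad 0<s\le\delta^2. \tag{7}
$$
The upper bound is (4) with $h=\sqrt s$. This is the mean square form of Berry's dimension $7/4$.

## IV. The leak in the wall

In this section I use *wall units*, in which the unit of length is $\sqrt\tau$ and the unit of time is $\tau$. The rescaling is taken to be unitary. The box now has size $\Lambda=\tau^{-1/2}$, assumed large, and $T=PU(1)P$. The symbols $r$, $H$ and $E_\lambda$ refer to the rescaled box. In a collar $|r|\le c_0\Lambda$, the function $r$ is smooth and $\nabla^jr=O(\Lambda^{1-j})$. I write $\langle r\rangle=1+|r|$, and a subscript on a norm restricts the region of integration.

Projections create jumps, so a mild smoothing is needed. Let $\varrho$ be a smooth radial function of integral one, supported in the unit ball. Let $\mathbf e$ be the radial field with $\operatorname{div}\mathbf e=\delta_0-\varrho$. It is integrable, and by Gauss's law it vanishes outside the unit ball. Set
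$$
Jf=(\varrho*f,\ \mathbf e*f),\qquad b(f)=\|\min(|p|,1)\hat f\|.
$$
In box units, $b(f)^2=S_f(\sqrt\tau)$. The squared symbol of $J$ is $|\hat\varrho|^2+|1-\hat\varrho|^2/|p|^2\asymp(1+|p|^2)^{-1}$, and $f=\varrho*f+\operatorname{div}(\mathbf e*f)$. Thus
$$
\|\nabla Jf\|\asymp b(f),\qquad \|Jf\|_{H^1}\asymp\|f\|,\qquad
|\langle\varphi,f\rangle|\le\|\varphi\|_{H^1}\|Jf\|_{\operatorname{supp}\varphi}. \tag{8}
$$
Estimates for scalar functions will be applied to $Jf$ componentwise. The amplitude near the wall during one step is measured by the seminorm
$$
y(f)=\sup_{0\le s\le1}\|\langle r\rangle^{-2}U(s)Jf\|_{r\le2}.
$$

**Leak inequality.** *For every $f\in L^2(B)$ and $n\ge1$, with $f_j=T^jf$,*
$$
\sum_{j<n}\Big[y(f_j)^2+\frac{b(f_j)^2}{\Lambda}\Big]\lesssim
\Gamma:=\|f\|^2-\|f_n\|^2+\|f\|\,\big[b(f)+b(f_n)\big]. \tag{9}
$$

Since $\Gamma\le3\|f\|^2$, it follows that
$$
\sum_{j\ge0}\Big[y(T^jf)^2+\frac{b(T^jf)^2}{\Lambda}\Big]\lesssim\|f\|^2. \tag{10}
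$$

Subsections A to D prove (9). They use two elementary facts. Write $v(s)=U(s)v$. For a real Lipschitz function $\zeta$, differentiating $\|\zeta v(s)\|^2$ gives
$$
\|\zeta v(s)\|\le\|\zeta v\|+2|s|\,\|\nabla\zeta\|_\infty\|\nabla v\|. \tag{11}
$$
Also, if $v\in H^1$ vanishes for $r<-1$, then
$$
\|\langle r\rangle^{-1}v(s)\|\lesssim\|\nabla v\|,\qquad |s|\le2. \tag{12}
$$
At $s=0$ this is Hardy's inequality along normals in the collar, together with Poincaré's inequality in the rest of the box. For other $s$, apply (11).

### A. A flat wall

A wave found almost entirely inside at two times cannot have much amplitude at the wall in between. Precisely, fix $R\ge2$, and for $v\in L^2(\mathbb R)$ put
$$
o(v)=\|v(-1)\|_{z<-R}+\|v(2)\|_{z<-R}.
$$
I claim that for every $\epsilon>0$ there is a $C_\epsilon$ such that, for all $s,s'\in[0,1]$,
$$
\|v(s)\|_{z\le R}\le C_\epsilon\,o(v)+\epsilon\,\|\langle z\rangle^{-2}Jv(s')\|. \tag{13}
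$$

First suppose that $v$ is a tempered distribution and that $v(-1)$ and $v(2)$ vanish for $z<-R$. Up to a dilation and a nonvanishing factor, $v(2)$ is the Fourier transform of $e^{iz^2/12}v(-1)$. The transform of a distribution supported on a half-line is the boundary value of a function analytic in a half-plane. It cannot vanish on an interval unless it vanishes identically [13]. So $v=0$.

By the Hahn–Banach theorem, the functions $U(1)\phi_1+U(-2)\phi_2$ with $\phi_i\in C_c^\infty(-\infty,-R)$ are therefore dense in the Schwartz space $\mathcal S$. For each such function $\kappa$ one has $|\langle\kappa,v\rangle|\le C_\kappa\,o(v)$.

For arbitrary $\kappa\in\mathcal S$, the identity $f=\varrho*f+\operatorname{div}(\mathbf e*f)$ gives
$$
|\langle\kappa,v\rangle|\le Q(\kappa)\,\|\langle z\rangle^{-2}Jv(s')\|,\qquad
Q(\kappa)=\sup_{0\le s'\le1}\sum_{i=0,1}\|\langle z\rangle^2\partial^i\kappa(s')\|.
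$$
The seminorm $Q$ is continuous on $\mathcal S$. A bounded set $\mathcal K\subset\mathcal S$ is precompact, so it is covered by finitely many $Q$-balls of radius $\epsilon$ with centers in the dense subspace. Hence
$$
\sup_{\kappa\in\mathcal K}|\langle\kappa,v\rangle|\le C_\epsilon\,o(v)+\epsilon\,\|\langle z\rangle^{-2}Jv(s')\|. \tag{14}
$$

Now split $1=\pi_+(p)+\pi_-(p)$ smoothly, with $0\le\pi_\pm\le1$ and $\pi_\pm=0$ for $\pm p\le-1$. Then
$$
v(s)=\pi_+U(s+1)\,v(-1)+\pi_-U(s-2)\,v(2).
$$
For $1\le\lambda\le2$, the convolution kernels of $\pi_\pm U(\pm\lambda)$ are smooth. They decrease rapidly, with all derivatives, on any half-line $\xi\le\xi_0$, uniformly in $\lambda$. Indeed, bounded momenta contribute a Schwartz function. For large $\pm p$, the phase $p\xi\mp\lambda p^2$ has derivative of size $\gtrsim|p|+|\xi|$, and one integrates by parts.

Split each of $v(-1)$ and $v(2)$ by a smooth cutoff into a part supported in $z\le-R$ and a part supported in $z\ge-R-1$. The first parts contribute at most $o(v)$ to $\|v(s)\|$. By the kernel bounds, the second parts contribute $\langle z\rangle^{-1}\langle\kappa_{z,s},v\rangle$ at a point $z\le R$, where the $\kappa_{z,s}$ form a bounded subset of $\mathcal S$. Applying (14) and integrating over $z$ proves (13).

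Since $J$ has an integrable kernel of compact support, (13) also holds with $J$ omitted. That version extends to a flat wall in $\mathbb R^d$, with $z$ the normal coordinate. One squares it and integrates over the transverse variables, whose evolution is unitary and commutes with functions of $z$.

### B. A curved wall

Let $v\in H^1(\mathbb R^d)$ vanish for $r<-1$. Then for $0\le s\le1$,
$$
\|\langle r\rangle^{-2}v(s)\|^2_{r\le2}\le\epsilon\int_0^1\|\langle r\rangle^{-2}v(s')\|^2ds'
+C_\epsilon\Big[\|v(-1)\|^2_{r<-2}+\|v(2)\|^2_{r<-2}+\frac{\|\nabla v\|^2}{\Lambda}\Big]. \tag{15}
$$

By (12), the region $r<-\sqrt\Lambda$ contributes $O(\|\nabla v\|^2/\Lambda)$ to the left side. For the rest, choose a maximal $\sqrt\Lambda$-separated set of points $x_\alpha$ on the wall. Let $\chi_\alpha$ be rescaled copies of a fixed bump, equal to one within $2\sqrt\Lambda$ of $x_\alpha$ and zero beyond $3\sqrt\Lambda$. Their supports have bounded overlap, and the sets where they equal one cover $|r|\le\sqrt\Lambda$.

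Let $z_\alpha$ be the signed distance to the tangent plane at $x_\alpha$. Since $\nabla^2r=O(1/\Lambda)$, we have $|r-z_\alpha|\le R_0$ on the support of $\chi_\alpha$, with $R_0$ independent of $\Lambda$. Take $R=R_0+2$. On that support, $r\le2$ implies $z_\alpha\le R$, and $z_\alpha<-R$ implies $r<-2$. Also $\langle z_\alpha\rangle\asymp\langle r\rangle$ there.

Duhamel's formula and (12) give, for $|s|\le2$,
$$
\sum_\alpha\|U(s)\chi_\alpha v-\chi_\alpha v(s)\|^2\lesssim
\frac{\|\nabla v\|^2}{\Lambda}+\sup_{|s'|\le2}\frac{\|v(s')\|^2_{|r|\le3\sqrt\Lambda}}{\Lambda^2}
\lesssim\frac{\|\nabla v\|^2}{\Lambda}.
$$
Apply the flat estimate to each $\chi_\alpha v$, square it, and sum over $\alpha$. Exchanging $U$ and $\chi_\alpha$ by the last display and integrating over $s'$ yields (15).

### C. From the wall to the interior

To absorb the first term on the right of (15), I use a multiplier identity of Morawetz type [14]. Let $\sigma$ be a fixed smooth real function on $[0,\infty)$, equal to $1/(1+r)$ for $r\ge2$. Let $\eta$ be a smooth function of $r/\Lambda$, equal to one for $r\le c_0\Lambda/2$ and supported in the collar. Define a function $a$ of $r$, and a functional $M$, by
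$$
a'(r)=\eta^2\int_0^r\sigma^2,\qquad M[u]=\operatorname{Im}\int_B\bar u\,\nabla a\cdot\nabla u .
$$

Two cases will be used. In the first, $u$ is a free $H^1$ solution and $\sigma=0$ on $[0,1]$. In the second, $u$ is a smooth Dirichlet solution and $\sigma=1/(1+r)$ throughout. In both,
$$
\frac{dM}{ds}=2\int_B\nabla^2a(\nabla u,\nabla\bar u)-\frac12\int_B(\Delta^2a)\,|u|^2 .
$$
There is no boundary term in the second case because both $u$ and $\nabla a$ vanish on the wall.

With $\tilde\sigma=\eta\sigma$, the bounds on the derivatives of $r$ give
$$
\nabla^2a=\tilde\sigma^2\,\nabla r\otimes\nabla r+O(\Lambda^{-1}),\qquad
\Delta^2a=(\tilde\sigma^2)''+O(\Lambda^{-1}\langle r\rangle^{-2}).
$$
An integration by parts gives
$$
0\le\int_B|\tilde\sigma\,\partial_ru+\tilde\sigma'u|^2
=\int_B\tilde\sigma^2|\partial_ru|^2-\int_B(\tilde\sigma\tilde\sigma''+\tilde\sigma\tilde\sigma'\Delta r)|u|^2 .
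$$
Combine these. Replacing $\tilde\sigma$ by $\sigma$ changes the coefficient of $|u|^2$ by only $O(\Lambda^{-4})$, so
$$
\frac{dM}{ds}\ge\int_B(\sigma\sigma''-\sigma'^2)|u|^2-\frac C\Lambda\Big(\|\nabla u\|^2+\|\langle r\rangle^{-1}u\|^2\Big). \tag{16}
$$
Wherever $\sigma=1/(1+r)$, the coefficient $\sigma\sigma''-\sigma'^2$ equals $\langle r\rangle^{-4}$.

In the Dirichlet case, $M$ is the quadratic form of the symmetric operator $-i(\nabla a\cdot\nabla+\frac12\Delta a)$. By (12), this operator applied to $u$ has norm $\lesssim\|H^{1/2}u\|$. Duality and interpolation then give $|M[u]|\lesssim\|H^{1/4}u\|^2$. For $w$ in the range of $E_1$, integrating (16) yields
$$
\int_0^n\|\langle r\rangle^{-2}e^{-isH}w\|^2ds\lesssim
\Theta_n(w)^2:=\frac n\Lambda\|\nabla w\|^2+\|H^{1/4}w\|^2. \tag{17}
$$

### D. Proof of the leak inequality

Write $U=U(1)$. The part discarded at step $j$ is $g_j=(1-P)Uf_j$, and $\sum_{j<n}\|g_j\|^2=\|f\|^2-\|f_n\|^2$. Put $v_j=Jf_j$ and $G_j=Jg_j$. Then
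$$
Uv_j=v_{j+1}+G_j,\qquad \sum_{j<n}\|G_j\|_{H^1}^2\lesssim\Gamma .
$$
Here $v_j$ is supported in $r\ge-1$ and $G_j$ in $r\le1$. I will bound together the three sums
$$
X=\sum_{j<n}\int_0^1\|\langle r\rangle^{-2}v_j(s)\|^2ds,\qquad
Y=\sum_{j<n}y(f_j)^2,\qquad Z=\frac1\Lambda\sum_{j<n}\|\nabla v_j\|^2 .
$$

First, $v_j(-1)=v_{j-1}-U^{-1}G_{j-1}$ and $v_j(2)=v_{j+2}+G_{j+1}+UG_j$. In $r<-2$, only the $G$ terms survive. At the two ends of the sum one meets instead $U^{-1}v_0$ and $Uv_n$. By (11), their norms in $r<-2$ are $O(b(f))$ and $O(b(f_n))$. Thus (15) gives
$$
Y\le\epsilon X+C_\epsilon(\Gamma+Z). \tag{18}
$$

Second, apply (16) to $v_j(s)$ with $\sigma=0$ on $[0,1]$. Since $\nabla a$ vanishes on the support of $G_j$, we have $M[Uv_j]=M[v_{j+1}]$, and the sum over $j$ telescopes. The end terms $M[v_0]$ and $M[v_n]$ are $O(\Gamma)$. Using (12),
$$
X\lesssim Y+Z+\Gamma. \tag{19}
$$

Third, put the origin in the box and consider the virial $A[u]=\operatorname{Im}\int\bar u\,x\cdot\nabla u$. Free motion gives $A[Uv_j]=A[v_j]+2\|\nabla v_j\|^2$, while
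$$
A[v_{j+1}+G_j]=A[v_{j+1}]+A[G_j]+\operatorname{Im}\int\bar v_{j+1}(2x\cdot\nabla+d)G_j .
$$
The last integrand is supported in $|r|\le1$, where $|x|\lesssim\Lambda$. To bound $A[G_j]$, use (11) with $\zeta=(|x|-C\Lambda)_+$, chosen to vanish on $r\ge-1$. This gives $\||x|G_j\|\le C\Lambda\|G_j\|+2\|\nabla v_j\|$. Therefore
$$
\|\nabla v_j\|^2\le A[v_{j+1}]-A[v_j]+\|\nabla G_j\|^2
+C\Lambda\|G_j\|_{H^1}\big(\|v_{j+1}\|_{|r|\le1}+\|G_j\|\big). \tag{20}
$$
Now $\|v_{j+1}\|_{|r|\le1}\lesssim y(f_j)+\|G_j\|$ and $|A[v_j]|\lesssim\Lambda\|v_j\|\,\|\nabla v_j\|$. Summing (20) gives
$$
Z\lesssim\Gamma+(\Gamma Y)^{1/2}. \tag{21}
$$

Insert (19) in (18) and fix $\epsilon$ small. With (21) this gives $Y\lesssim\Gamma+(\Gamma Y)^{1/2}$. Hence
$$
X+Y+Z\lesssim\Gamma, \tag{22}
$$
which contains (9).

### E. Two consequences

The first consequence compares $T$ with the hard-box step $W=e^{-iH}$. For $w$ in the range of $E_1$,
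$$
|\langle W^nw,T^nf\rangle-\langle w,f\rangle|\lesssim\Theta_n(w)\Big(\sum_{j<n}y(T^jf)^2\Big)^{1/2}. \tag{23}
$$

To prove it, let $u(s)=e^{-isH}w$, and let $\chi(r)$ rise smoothly from zero at $r=1$ to one at $r=2$. A measurement does not change the overlap of the state with $\chi u$. Between measurements,
$$
\frac d{ds}\langle\chi u(j+s),U(s)f_j\rangle=i\langle[\Delta,\chi]u(j+s),U(s)f_j\rangle .
$$
By (8) and interior elliptic regularity, the right side is at most a constant times
$$
\big(\|u\|_{0<r<3}+\|Hu\|_{0<r<3}\big)\,y(f_j).
$$
Integrate in $s$, sum over $j$, and apply (17) to $w$ and $Hw$. By (8) and (12), removing $\chi$ at the two ends costs $O(\|\nabla w\|[y(f_0)+y(f_{n-1})])$. Since $\|\nabla w\|\le\Theta_n(w)$, this proves (23).

For a single step, (12) can replace (17), giving
$$
|\langle w,(T-W)f\rangle|\lesssim\|\nabla w\|\,y(f). \tag{24}
$$
Also, (23) and (10) give $\|T^{*n}W^nw-w\|\lesssim\Theta_n(w)$. Replace $w$ by $W^{-n}w$ and take complex conjugates, which turns $T^*$ into $T$ and $W^{-1}$ into $W$. The result is
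$$
\|(T^n-W^n)w\|\lesssim\Theta_n(w). \tag{25}
$$

The second consequence is smoothing in time. For $\phi,f\in L^2(B)$,
$$
|\langle\phi,(1-T)f\rangle|=|\langle\phi,(1-U)f\rangle|\le2\,b(\phi)\,b(f).
$$
Following a standard device from the theory of Ritt operators [15], write
$$
(n+1)\langle\phi,T^n(1-T)f\rangle=\sum_{j=0}^n\langle T^{*j}\phi,(1-T)T^{n-j}f\rangle .
$$
The Schwarz inequality, with (10) and its complex conjugate, then gives
$$
\|T^n(1-T)\|\lesssim\Lambda/(n+1). \tag{26}
$$

## V. Limit of fractality in the Zeno box

The result is stated in box units. A bar denotes the average over $N\le n<2N$.

**Theorem.** *There is a constant $C_0$, depending only on $B$, with the following property. Let $t=N\tau$ and $\ell=t^{1/2}\tau^{1/4}$, suppose that*
$$
C_0\,\tau^{1/3}\le\ell\le1/C_0, \tag{27}
$$
*and put $F(h)=\min(h,h^2/\ell)$. Then:*

*(a) For $\sqrt\tau\le h\le1$,*
$$\overline{S_{\psi_n}(h)}\asymp F(h).$$

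*(b) Without averaging, for $0<h\le1$,*
$$F(h)\lesssim S_{\psi_N}(h)\lesssim F(h)+\sqrt\tau\,\log(1/\ell).$$

*(c) For every integer $j\ge1$ with $s=j\tau\le\min(t,1/C_0)$,*
$$\|\psi_{N+j}-\psi_N\|^2\asymp\min(s^{1/2},\,s^2/\ell^3).$$

*(d) The escape probability and the distance from the hard box satisfy*
$$1-\|\psi_N\|^2\asymp\ell,\qquad \|\psi_N-e^{-itH}\psi_0\|^2\asymp\ell.$$

*If $B$ is the interval $(0,1)$, then in addition:*

*(e) For $\tau\le h\le\sqrt\tau$,*
$$\overline{S_{\psi_n}(h)}\lesssim(\sqrt\tau/\ell)\,h.$$

*(f) For $t\ge1$ and $\sqrt\tau\le h\le1$,*
$$\overline{\frac1h\int|\psi_n(x+h)-\psi_n(x)|\,dx}\asymp\max(h,\ell)^{-1/2}.$$

Condition (27) holds for every fixed $t>0$ once $\tau$ is small, and it allows times up to a small multiple of $\tau^{-1/2}$.

Parts (a) and (b) put the spatial limit at $\ell$. At fixed $t$, the two bounds in (b) match down to $h\sim\tau^{3/8}|\log\tau|^{1/2}$, far below $\ell$. Part (c) puts the temporal limit at $\ell^2$.

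The estimate of [4] is $h\sim\tau$ in these units. On the interval, (a) and (e) show that $\overline S(h)\ll h$ throughout $\tau\le h\ll\ell$, so Berry's law fails on that whole range. Part (f) concerns the length of the graph at resolution $h$. This grows like $h^{-1/2}$, as for a curve of dimension $3/2$, and stops growing at $\ell$.

In the proof, $H$, $\nabla$ and $E_\lambda$ are in wall units, while $h$, $s$ and $\ell$ remain in box units. Put
$$
k=\frac{\sqrt\tau}{\ell}=\Big(\frac\Lambda N\Big)^{1/2}.
$$
Then $k\Lambda=1/\ell$, and (27) gives $k^2\le\ell/C_0^3$. It also makes $\Lambda$ large when $C_0$ is large. The implied constants below do not depend on $C_0$.

### A. Above the limit

Let $w=E_k\psi_0$. In wall units, (6) gives $\|(1-E_\lambda)\psi_0\|^2\lesssim\min(1,1/\lambda\Lambda)$. Integrating over $\lambda$,
$$
\|\psi_0-w\|^2\lesssim\ell,\qquad \|\nabla w\|^2\lesssim k^2\ell,\qquad
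\|H^{1/4}w\|^2\lesssim\Lambda^{-1}\log(1/\ell)\lesssim\ell. \tag{28}
$$
Thus $\Theta_n(w)^2\lesssim(1+n/N)\ell$. By (25),
$$
\|\psi_n-W^n\psi_0\|^2\lesssim\ell,\qquad n\le3N. \tag{29}
$$

Together with (5), this gives $S_{\psi_n}(h)\lesssim h$ for $h\ge\ell$. It also gives $S_{\psi_n}(h)\gtrsim h$ for $C_1\ell\le h\le1$, with $C_1$ a large constant. Since $S(h)/h^2$ decreases with $h$,
$$
S_{\psi_n}(h)\gtrsim F(h),\qquad 0<h\le1,\quad n\le3N. \tag{30}
$$
This proves the lower bounds in (a) and (b), and the upper bounds for $h\ge\ell$.

### B. Below the limit

Let $w_n=T^nw$, and let $\Phi_n$ be the left side of (9) for $f=w$. From $\|W^nw-w_n\|^2\ge0$ and (23),
$$
\|w\|^2-\|w_n\|^2\le2\operatorname{Re}\big(\|w\|^2-\langle W^nw,w_n\rangle\big)\lesssim\Theta_n(w)\,\Phi_n^{1/2}. \tag{31}
$$
Insert this in (9). Since $b(w)\lesssim k\sqrt\ell\le\ell$, we obtain
$$
\Phi_n\lesssim(1+n/N)\ell+b(w_n).
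$$

Average over $n\ge0$ with the weights $(1-q)q^n$, where $q=e^{-1/N}$. The average of $\Phi_n$ is
$$
\Phi=\sum_{j\ge0}q^{j+1}\big[y(w_j)^2+b(w_j)^2/\Lambda\big],
$$
which is finite by (10). By the Schwarz inequality, the average of $b(w_n)$ is $\lesssim(\Lambda\Phi/N)^{1/2}=k\Phi^{1/2}$. So $\Phi\lesssim\ell+k\Phi^{1/2}$, and therefore $\Phi\lesssim\ell$.

The remainder $\psi_0-w$ is covered by (10) and (28). Adding the two parts,
$$
\sum_{n\le3N}\Big[y(\psi_n)^2+\frac{b(\psi_n)^2}{\Lambda}\Big]\lesssim\ell,\qquad 1-\|\psi_{3N}\|^2\lesssim\ell. \tag{32}
$$
The second bound uses (31) and the fact that $(\|f\|^2-\|T^nf\|^2)^{1/2}$ is a seminorm.

For $h\ge\sqrt\tau$ we have $S_f(h)\le(h^2/\tau)\,b(f)^2$. By (32), $\overline{b(\psi_n)^2}\lesssim k^2\ell=\tau/\ell$. This completes (a).

It also follows from (32) that any $N/4$ consecutive times in $[0,3N]$ include one at which
$$
b(\psi_n)\lesssim k\sqrt\ell\le C_0^{-3/2}\ell. \tag{33}
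$$
Call such a time *quiet*.

### C. The limit in time

Let $\nu=\lceil k^{-2}\rceil\le N$. By (4) and (29), $\|\psi_j-\psi_0\|\lesssim\sqrt\ell$ for $j\le\nu$. The mean $\phi=\nu^{-1}\sum_{j<\nu}\psi_j$ therefore satisfies
$$
\|\psi_0-\phi\|\lesssim\sqrt\ell,\qquad \|(1-T)\phi\|=\|\psi_0-\psi_\nu\|/\nu\lesssim k^2\sqrt\ell .
$$
Applying (26) to $\psi_0-\phi$ gives
$$
\|\psi_{n+1}-\psi_n\|\lesssim k^2\sqrt\ell,\qquad n\ge N/2. \tag{34}
$$
Summing over $j$ steps gives the upper bound $s^2/\ell^3$ in (c).

For $s\ge C_2\ell^2$, with $C_2$ a large constant, both bounds in (c) follow from (7) and (29). For smaller $s$, take $i=\lceil C_2\ell^2/s\rceil$. Because $T$ is a contraction,
$$
\sqrt\ell\lesssim\|\psi_{N+ij}-\psi_N\|\le i\,\|\psi_{N+j}-\psi_N\|.
$$
This is the remaining lower bound.

### D. A single instant

Let $N/2\le n\le N$. By (32), some $n'\in[n,n+\nu)$ has $y(\psi_{n'})\lesssim k\sqrt\ell$. By (10) and (34),
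$$
y(\psi_n-\psi_{n'})\le\sum_{j<\nu}y\big(T^j(1-T)\psi_n\big)\lesssim\sqrt\nu\,k^2\sqrt\ell .
$$
So $y(\psi_n)\lesssim k\sqrt\ell$ at each such $n$.

Put $\varphi=(E_1-E_k)\psi_n$. By (28) and (29), $\|\varphi\|\lesssim\sqrt\ell$. Since $\sin x\ge x/2$ on $[0,1]$, Eqs. (34) and (24) give
$$
\|\nabla\varphi\|^2\le2|\langle\varphi,(1-W)\psi_n\rangle|\lesssim k^2\ell+\|\nabla\varphi\|\,k\sqrt\ell .
$$
Hence $\|\nabla\varphi\|^2\lesssim k^2\ell$, and $\|H^{1/4}\varphi\|^2\le\|\varphi\|\,\|\nabla\varphi\|\lesssim k\ell=1/\Lambda$. The part $E_k\psi_n$ is controlled by (28) and (29). Altogether,
$$
\|\nabla E_1\psi_n\|^2\lesssim k^2\ell,\qquad \|H^{1/4}E_1\psi_n\|^2\lesssim\Lambda^{-1}\log(1/\ell). \tag{35}
$$

It remains to bound the fast part of $\psi_N$. By (32), some $n\in[N-kN/2,N]$ has $b(\psi_n)^2\lesssim k\ell=1/\Lambda$. By (4), the same bound holds for $\|(1-E_1)\psi_n\|^2$. Write
$$
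\psi_N=W^{N-n}E_1\psi_n+(T^{N-n}-W^{N-n})E_1\psi_n+T^{N-n}(1-E_1)\psi_n .
$$
The first term lies in the range of $E_1$. The second is bounded by (25) and (35), since $(N-n)/\Lambda\le1/k$. Therefore
$$
\|(1-E_1)\psi_N\|^2\lesssim\Lambda^{-1}\log(1/\ell).
$$
Now $S_{\psi_N}(h)\le2(h^2/\tau)\|\nabla E_1\psi_N\|^2+2\|(1-E_1)\psi_N\|^2$, and (b) follows.

### E. The escape probability

The upper bounds in (d) are (29) and (32).

For the lower bound on the loss, apply (9) between quiet times $n_1\le N/3$ and $n_2\in[2N/3,N]$. By (30), $b(\psi_n)^2\gtrsim k^2\ell$ throughout, so the left side of (9) is $\gtrsim\ell$. By (33), the end terms on the right are $O(C_0^{-3/2}\ell)$. For large $C_0$ the lost probability is therefore $\gtrsim\ell$.

For the distance from the hard box, compare (5) and (b) at $h=\delta\ell$:
$$
\|\psi_N-W^N\psi_0\|\ge c\sqrt{\delta\ell}-C\delta\sqrt\ell-C\big(\sqrt\tau\log(1/\ell)\big)^{1/2}.
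$$
Choose $\delta$ small and then $C_0$ large. Since $\sqrt\tau\le\ell^{3/2}$, the right side is $\gtrsim\sqrt\ell$. This proves (d).

### F. The interval

Choose quiet times $n_1\in[N/2,N]$ and $n_2\in[2N,5N/2]$. For the evolution between them, $\Gamma\lesssim\ell$ by (32) and (33), so $X\lesssim\ell$ by (22).

In one dimension, (13) applies at each wall to $\psi_j$ itself, with $R=2$ and with its left side taken at time $1$. As in Section IV D, the terms $o(\psi_j)$ are bounded by the discarded parts. Hence
$$
\sum_{n_1\le j<n_2}\|\psi_{j+1}\|^2_{r\le2}\lesssim\ell. \tag{36}
$$

Let $K=\sqrt\tau/h\in[1,\Lambda]$, and let $J_K$ have the symbol of $J$ evaluated at $p/K$. Its kernel is supported in the unit ball and has $L^1$ norm independent of $K$. Moreover,
$$
\|\nabla J_Kf\|^2\asymp K^2S_f(h)\le K^2b(f)^2 .
$$
The derivation of (20) holds unchanged with $J_K$ in place of $J$. Summing it, and using (32), (33) and (36),
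$$
K^2\sum_{n_1\le j<n_2}S_{\psi_j}(h)\lesssim(\Lambda K+K^2)\,\ell .
$$
Thus $\overline{S_{\psi_n}(h)}\lesssim k^2\ell/K=(\sqrt\tau/\ell)\,h$, which is (e).

For (f), return entirely to box units. The upper bound follows from (a) by the Schwarz inequality. For the lower bound I use Zygmund's inequality [16],
$$
\Big\|\sum_nc_ne^{i(nx-n^2t')}\Big\|_{L^4([0,2\pi]^2)}\le C\Big(\sum_n|c_n|^2\Big)^{1/2}.
$$
Extend the hard-box solution to an odd function of period two, and let $u(x,t')$ be its increment over a distance $h$. This is a periodic Schrödinger wave with time period $2/\pi$, and $\|u(\cdot,t')\|^2\asymp h$. Zygmund's and Hölder's inequalities show that its $L^1$ norm over a space-time period is $\gtrsim\sqrt h$. For $t\ge1$, the average of $\|u(\cdot,t')\|_{L^1}$ over $[t,2t]$ is then also $\gtrsim\sqrt h$.

The odd periodic extension at most doubles the $L^1$ norm of an increment. By (7) and (29), $\psi_n$ is within $O(\sqrt\ell)$ of the hard-box solution throughout $n\tau\le t'\le(n+1)\tau$. This proves the lower bound in (f) for $h\ge C_3\ell$, with $C_3$ a large constant. For smaller $h$, take $i=\lceil C_3\ell/h\rceil$ and note that an increment over $ih$ is a sum of $i$ increments over $h$. The theorem is proved.

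The constants have not been computed; the one in (13) comes from compactness. For $d\ge2$, the theorem measures fractality by mean square increments only, and it gives no matching bounds below $h=\sqrt\tau$.

## VI. Relativistic limitations

Schulman [4] proposed the light crossing time $L/c$ as the shortest reasonable measurement interval. His estimate then reduces to the Compton wavelength $\lambda_C=\hbar/mc$, which he also obtained from the existence of a limiting velocity.

With (1), the two mechanisms no longer give the same scale. For $t$ of order $mL^2/\hbar$, the condition $\Delta t\gtrsim L/c$ yields
$$
\ell\gtrsim L^{3/4}\lambda_C^{1/4}.
$$
This is far larger than $\lambda_C$ whenever $L\gg\lambda_C$. Under that condition on the measurements, leakage ends the fractal well before relativity does.
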